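\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\renewcommand*\proofname{\upshape{\bfseries{Proof}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}

\title{On the Beauville-Catanese conjecture for surfaces liftable modulo $p^{2}$}
\author{Claude}
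\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Pink and Roessler conjectured that the Hodge cohomology jump loci in the Picard variety of a smooth projective variety of dimension at most $p$ which lifts modulo $p^{2}$ are finite unions of torsion translates of abelian subvarieties.
We prove this for surfaces over $\overline{\mathbb F}_{p}$, $p$ odd, with no assumption on the Picard variety, provided that no pencil of genus at least two has a multiple fiber whose normal bundle has order divisible by $p$.
Without this proviso, we prove it for every component which contains a point of order prime to $p$.
In any dimension, we show that the positive dimensional jump loci in degree one come from pencils.
The main step is a semipositivity theorem for direct images twisted by a torsion line bundle of arbitrary order, for pencils which are not assumed to be semistable, generically smooth or liftable.
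\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $\Pic^{\tau}(X)$ be the group of numerically trivial line bundles on $X$. The jump loci of $X$ are the closed subsets
\begin{equation*}
S^{i,j}_{m}(X):=\left\{L\in \Pic^{\tau}(X) \bigm| \dim H^{j}(X,\Omega^{i}_{X}\otimes L)\geq m\right\}.
\end{equation*}
For $k=\mathbb C$, Green-Lazarsfeld \cite{GL1}, \cite{GL2} and Simpson \cite{Si} showed that these sets are \emph{linear}, that is, finite unions of translates of abelian subvarieties by torsion points. This had been conjectured by Beauville and Catanese.
In degree $i+j=1$, Beauville \cite{Be} showed that the components of positive dimension come from fibrations of $X$ over curves.
These results rest on Hodge theory. We first explain the situation in positive characteristic.

\subsection{The conjecture of Pink-Roessler}
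Suppose that $k$ has characteristic $p\geq \dim X$ and that $X$ lifts to $W_{2}(k)$.
Put $h^{n}(L):=\sum_{i+j=n}\dim H^{j}(X,\Omega^{i}_{X}\otimes L)$.
The splitting of the de Rham complex which Deligne-Illusie \cite{DI} construct from local liftings of Frobenius gives
\begin{equation}\label{e1}
h^{n}(L)\leq h^{n}(L^{p}).
\end{equation}
Pink-Roessler \cite{PR1} used (\ref{e1}) to reprove linearity in characteristic zero.
In characteristic $p$ they deduced that the components of maximal dimension of $\{h^{n}\geq m\}$ are linear when the Picard variety has no supersingular factor, and they conjectured that the jump loci are always linear.
Esnault-Ogus \cite{EO} studied a companion conjecture on torsion line bundles, and proved it for bundles of order $p$ on ordinary varieties.

The inequality (\ref{e1}) leaves two kinds of components uncontrolled.
On a supersingular abelian variety a power of $L\mapsto L^{p}$ is a Frobenius endomorphism, so periodic subvarieties need not be linear.
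If the Picard variety has positive $p$-rank, then $L\mapsto L^{p}$ may carry a component into a larger one, and (\ref{e1}) says nothing about its shape.
The second difficulty is present even for ordinary Picard varieties.

\subsection{Main results}
From now on $k=\overline{\mathbb F}_{p}$ and $p$ is odd. A \emph{pencil} of genus $g$ is a morphism $f:X\to C$ onto a smooth projective curve of genus $g$ with $f_{*}\cO_{X}=\cO_{C}$.
Our first result is an analogue of Beauville's theorem.

\begin{theo}\label{tA}
Let $X$ be a smooth projective variety of any dimension which lifts to $W_{2}(k)$.
Then every irreducible subvariety of positive dimension of $S^{0,1}_{1}(X)\cup S^{1,0}_{1}(X)$ lies in a translate of $f^{*}\Pic^{0}(C)$ for some pencil $f:X\to C$.
In particular, if $X$ has no pencil of genus $\geq 2$, then all $S^{0,1}_{m}(X)$ and $S^{1,0}_{m}(X)$ are linear.
\end{theo}

Let $f:X\to C$ be a pencil on a surface. We write the fiber over $x\in C$ as $m_{x}P_{x}$, where the multiplicities of the divisor $P_{x}$ have no common factor, and we denote by $\nu_{x}$ the order of $\cO_{X}(P_{x})|_{P_{x}}$. It divides $m_{x}$.
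We call $f$ \emph{admissible} if every $\nu_{x}$ is prime to $p$.
This holds, for instance, if $f$ has a section, or more generally if no $m_{x}$ is divisible by $p$. Admissible pencils may have wild fibers.

\begin{theo}\label{tB}
Let $X$ be a smooth projective surface which lifts to $W_{2}(k)$.

{\rm (1)} If every pencil of genus $\geq 2$ on $X$ is admissible, then all $S^{i,j}_{m}(X)$ are linear.

{\rm (2)} In any case, every irreducible component of $S^{i,j}_{m}(X)$ which contains a point of order prime to $p$ is linear.
\end{theo}

In view of Theorem \ref{tA}, we have to exclude Brill-Noether loci of vector bundles on $C$. This is done by the following theorem.

\begin{theo}\label{tC}
Let $X$ be as in Theorem \ref{tB}, let $f:X\to C$ be a pencil of genus $\geq 2$ and let $T\in\Pic^{\tau}(X)$. Assume that $f$ is admissible or that $T$ has order prime to $p$.
Then neither $R^{1}f_{*}T$ modulo torsion nor $f_{*}(\Omega^{1}_{X}\otimes T)/(\Omega^{1}_{C}\otimes f_{*}T)$ modulo torsion receives a nonzero map from an ample vector bundle.
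\end{theo}

This is a form of Fujita's semipositivity theorem \cite{F}, which fails without a lifting \cite{MB}.
Semipositivity theorems in characteristic $p$ are known for smooth or semistable morphisms which themselves lift modulo $p^{2}$, by Illusie \cite{I}, Ogus-Vologodsky \cite{OV} and Langer \cite{L2}.
In Theorem \ref{tC} only $X$ is assumed to lift, the generic fiber may be singular, and the order of $T$ may be any power of $p$.

We do not prove the whole conjecture of Pink-Roessler.
For surfaces over $\overline{\mathbb F}_{p}$, $p$ odd, the only components which we leave undecided are those which come from a non-admissible pencil and contain no point of order prime to $p$.
We do not treat $p=2$ or larger ground fields, and in dimension $\geq 3$ we prove only Theorem \ref{tA}.

\subsection{Overview}
Section \ref{s2} collects the known results which we need.
In Section \ref{s3} we prove Theorem \ref{tA}.
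In Section \ref{s4} we show that the Deligne-Illusie splitting respects every pencil of genus $\geq2$, and we deduce that wild fibers disappear on an \'etale cover.
In Section \ref{s5} we prove Theorem \ref{tC}, and in Section \ref{s6} we deduce Theorem \ref{tB}.

\subsection{Conventions}
Varieties are smooth, projective and connected over $k=\overline{\mathbb F}_{p}$, with $p$ odd.
We call $X$ \emph{liftable} if it has a flat lifting over $W_{2}(k)$. Finite \'etale covers of a liftable variety are liftable.
The letter $F$ denotes the absolute Frobenius.
Picard schemes carry their reduced structure, and we write them additively when we deal with subsets. All points of $\Pic^{\tau}(X)(k)$ are torsion.
For a pencil $f:X\to C$ we put $K:=k(C)$ and we denote by $t$ a local parameter on $C$. The generic fiber $X_{K}$ is geometrically integral, so $dt\neq 0$ on $X$.

\section{Review}\label{s2}
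In this section we recall the splitting of the de Rham complex, a theorem on invariant subvarieties, and some facts on vector bundles on curves.

\subsection{The Deligne-Illusie splitting}

\begin{theo}\label{tDI}
Let $X$ be a liftable surface.

{\rm (1)} There is an isomorphism $\varphi:\bigoplus_{i}\Omega^{i}_{X}[-i]\to F_{*}\Omega^{\bullet}_{X}$ in the derived category of $\cO_{X}$-modules which induces the inverse Cartier operator on cohomology sheaves and is compatible with products.

{\rm (2)} If $H$ is a nef and big line bundle, then $H^{j}(X,\Omega^{i}_{X}\otimes H^{-1})=0$ for $i+j\leq 1$.
\end{theo}
\begin{proof}
See \cite[Th\'eor\`eme 2.1 and Corollaire 2.8]{DI}.
The component $\varphi^{2}$ is obtained from $\varphi^{1}\otimes\varphi^{1}$ by antisymmetrization. It is compatible with products because $2$ is invertible and the de Rham algebra is graded commutative.
\end{proof}

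For a vector bundle $W$ put $H^{n}_{\Hdg}(W):=\bigoplus_{i+j=n}H^{j}(X,\Omega^{i}_{X}\otimes W)$, and let $H^{n}_{\dR}(F^{*}W)$ be the de Rham cohomology of the canonical connection on $F^{*}W$.
Then $\varphi$ gives a semilinear bijection $H^{n}_{\Hdg}(W)\to H^{n}_{\dR}(F^{*}W)$, and (\ref{e1}) follows.

A line bundle $L$ of order prime to $p$ is the $p$-th power of a unique bundle of the same order, so it carries a canonical connection.
It is periodic under $L\mapsto L^{p}$. Hence equality holds in (\ref{e1}), and the Hodge spectral sequence of $H^{*}_{\dR}(L)$ degenerates.
The next lemma is an instance of the strictness of morphisms of Fontaine-Laffaille modules \cite{FL}.

\begin{lemm}\label{lstrict}
If $L$ has order prime to $p$, then the cup product $\mu_{L}:H^{1}_{\dR}(\cO_{X})\otimes H^{1}_{\dR}(L)\to H^{2}_{\dR}(L)$ is strictly compatible with the Hodge filtration.
\end{lemm}
\begin{proof}
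We have $\mathrm{rank}\,\gr\,\mu_{L}\leq \mathrm{rank}\,\mu_{L}$, with equality exactly when $\mu_{L}$ is strict.
By Theorem \ref{tDI} (1), $\mathrm{rank}\,\gr\,\mu_{L}=\mathrm{rank}\,\mu_{L^{p}}$. Since $L$ is periodic, equality holds.
\end{proof}

\subsection{Invariant subvarieties}

\begin{theo}\label{tPR}
Let $Z$ be an irreducible closed subvariety of an abelian variety such that $p^{n}Z$ is a translate of $Z$ for some $n\geq1$.
Let $A$ be the abelian subvariety generated by $Z-Z$, and let $A_{0}\subset A$ be the largest abelian subvariety which stabilizes $Z$. Then $A/A_{0}$ is supersingular or zero.
\end{theo}
\begin{proof}
Apply \cite[Theorem 3.1]{PR2} to multiplication by $p^{n}$. It shows that $A/A_{0}$ is covered by abelian varieties on which a power of $p$ is a Frobenius endomorphism. These are supersingular.
\end{proof}

\subsection{Vector bundles on curves}

\begin{defi}
A vector bundle $V$ on a curve $C$ is non-positive if $\Hom(U,V)=0$ for every ample vector bundle $U$.
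\end{defi}

Trivial bundles are non-positive. The property passes to subsheaves, to extensions, to twists by line bundles of degree zero and, by adjunction, from $V$ to $F_{*}V$.
If the pullback of $V$ to a finite cover is non-positive, then so is $V$.
A nonzero section of a non-positive bundle has no zeros.

\begin{lemm}\label{lcurve}
Let $V$ be a vector bundle on $C$.

{\rm (1)} If $U$ is ample, then $\Hom(F^{n*}U,V)=0$ for $n\gg0$.

{\rm (2)} If $V$ is non-positive, then $H^{0}(C,V\otimes L)=0$ for all but finitely many $L\in\Pic^{0}(C)$.
\end{lemm}
\begin{proof}
(1) Embed $V$ in a sum of copies of a line bundle $H$. A nonzero map $F^{n*}U\to H$ gives a morphism $C\to{\mathbb P}(U)$ of degree $p^{n}$ over $C$ along which $\cO(1)$ has degree at most $\deg H$. Since $\cO(1)$ is ample, $n$ is bounded.

(2) Suppose not. Choose a subbundle $V_{0}\subset V$ of minimal rank which receives nonzero maps from infinitely many distinct line bundles $L_{i}$ of degree zero.
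By \cite[Theorem 2.7]{L1}, the Harder-Narasimhan factors of some $F^{n*}V_{0}$ are strongly semistable.
Strongly semistable bundles of positive slope are ample and $V_{0}$ is not. So $F^{n*}V_{0}$ has a nonzero semistable quotient $W$ of slope $\leq0$.
Only finitely many line bundles of degree zero map nontrivially to $W$. Hence almost all $F^{n*}L_{i}$ map to zero in $W$, and the corresponding $L_{i}$ generate a subsheaf of $V_{0}$ of smaller rank. This is a contradiction.
\end{proof}

\section{Construction of pencils}\label{s3}
In this section we prove Theorem \ref{tA}. As in \cite{GL1} and \cite{Be}, the pencil comes from the divisor of zeros of a $1$-form.
In characteristic zero the form is the complex conjugate of a tangent vector to the jump locus. Here it is the image under $\varphi$ of a tangent vector which is killed by Frobenius.

\begin{lemm}\label{lform}
Let $X$ be a liftable surface and let $L\neq\cO_{X}$ be a line bundle of order prime to $p$ with $h^{1}(L)\neq0$.
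Let $\cL$ be a deformation of $L$ over $k[\epsilon]/(\epsilon^{3})$ whose tangent vector $v\in H^{1}(X,\cO_{X})$ satisfies $v\neq 0$ and $Fv=0$.
Assume that $H^{1}_{\Hdg}(\cL)\to H^{1}_{\Hdg}(L)$ is surjective, and put $N:=L^{p}$.
Then there is a nef effective divisor $D\neq0$ such that
\begin{equation}\label{eD}
\cO_{X}(D)\subset\Omega^{1}_{X},\qquad D^{2}=0,\qquad N(D)|_{D}\cong\cO_{D}.
\end{equation}
\end{lemm}
\begin{proof}
Regard $\cL$ as a vector bundle on $X$. Then $F^{*}\cL$ is a deformation of the flat line bundle $(N,\nabla)$, and by Theorem \ref{tDI} (1) every class in $H^{1}_{\dR}(N)$ extends to it.
Its first order part is $\varphi(v)\in H^{1}_{\dR}(\cO_{X})$. This class is nonzero and maps to $Fv=0$ in $H^{1}(X,\cO_{X})$, so it is a closed form $\eta\neq0$.
Thus $F^{*}\cL$ differs from $(N,\nabla+\epsilon\eta)$ by $\epsilon^{2}\xi$ for some $\xi\in H^{1}_{\dR}(\cO_{X})$.
Let $\partial$ be the differential of the \v{C}ech-de Rham complex of $N$ for an affine covering. For every $1$-cocycle $s$ we obtain a $1$-cochain $s_{1}$ with
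\begin{equation}\label{eobs}
\partial s_{1}=-\eta s,\qquad [\eta s_{1}]=-\xi\cup[s] \text{ in } H^{2}_{\dR}(N).
\end{equation}

Let $D_{\eta}$ be the divisorial part of the zero scheme of $\eta$. A local section $\beta$ of $\Omega^{1}_{X}\otimes N$ with $\eta\wedge\beta=0$ is of the form $g\eta$ with $g\in N(D_{\eta})$.
We claim that $N(D_{\eta})/N$ has a nonzero section.

Suppose first that there is a nonzero $s\in H^{0}(X,\Omega^{1}_{X}\otimes N)$. By degeneration, $s$ is closed and (\ref{eobs}) gives $\eta\wedge s=0$. So $N(D_{\eta})$ has a nonzero section, while $N$ has none. The claim follows.

Suppose next that $H^{0}(X,\Omega^{1}_{X}\otimes N)=0$. Choose $s$ whose component $(s_{ij})$ is nonzero in $H^{1}(X,N)$.
The component of $s_{1}$ with values in $N$ is a \v{C}ech cocycle. By degeneration it is a component of a de Rham cocycle $s'$.
Then $s_{1}-s'$ is a family $(\beta_{i})$ of $N$-valued $1$-forms with $\beta_{i}-\beta_{j}=\pm s_{ij}\eta$.
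The forms $\eta\wedge\beta_{i}$ glue to a global $2$-form, whose class lies in the image of $\mu_{N}$ by (\ref{eobs}).
By Lemma \ref{lstrict}, this image meets $\Fil^{2}$ in $\mu_{N}(\Fil^{1}\otimes\Fil^{1})=0$.
So $\eta\wedge\beta_{i}=0$ and $\beta_{i}=g_{i}\eta$ with $g_{i}-g_{j}=\pm s_{ij}$. The $g_{i}$ define a section of $N(D_{\eta})/N$, which is nonzero because $(s_{ij})$ is not a coboundary. This proves the claim.

We finish with Ramanujam's argument. Let $D\leq D_{\eta}$ be a minimal effective divisor such that $N(D)/N$ has a nonzero section.
By minimality this section does not vanish identically on any component $\Gamma$ of $D$. So $D\cdot\Gamma\geq0$, and $D$ is nef.
Since $\cO_{X}(D)\subset\Omega^{1}_{X}$, Theorem \ref{tDI} (2) gives $D^{2}=0$. Then $D\cdot\Gamma=0$ for all $\Gamma$, and the section has no zeros.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{tA}]
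Put $\Sigma:=\{L\in\Pic^{\tau}(X)\mid h^{1}(L)\neq0\}$, and let $Z\subset\Sigma$ be irreducible, closed and of positive dimension.
Let $A\subset\Pic^{0}(X)$ be generated by $Z-Z$, and let $a:X\to\hat{A}$ be the corresponding morphism to the dual abelian variety.
It suffices to show that $a(X)$ is a curve, because the Stein factorization of $a$ is then the required pencil. So suppose that $\dim a(X)\geq 2$.

\emph{Step 1: reductions.}
If $\dim X\geq3$, let $Y$ be a smooth member of a high multiple of the $p$-th power of an ample line bundle. This bundle and its sections lift, so $Y$ is liftable.
By Serre duality and Serre vanishing for the bounded family $\Pic^{\tau}(X)$, we have $h^{1}(L)=h^{1}(L|_{Y})$ for all $L$. Since $Y$ is ample, $\dim a(Y)\geq2$.
Thus we may assume that $X$ is a surface and that $a$ is generically finite.

By (\ref{e1}), multiplication by $p$ maps each component of $\Sigma$ into a component of at least the same dimension.
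So some $p^{j}Z$ lies in a periodic component. Replacing $Z$ by this component only enlarges $A$. We may therefore assume that $p^{n}Z=Z$ for some $n\geq1$.

\emph{Step 2: $Z$ is not a translate of $A$.}
We follow Hacon's method \cite{H}. Choose an isogeny from $\hat A$ to a principally polarized abelian variety $B$, and let $b:X\to B$ be the composite.
Let $\Theta$ be a principal polarization of $\hat{B}$, let $\mathcal P$ be the Poincar\'e bundle on $X\times\hat{B}$, and let $q$ be the second projection.
Fix $T\in Z$ and $i+j=1$, and put $E:=\Omega^{i}_{X}\otimes T$.
If $R^{j}q_{*}(E\otimes{\mathcal P})\neq0$, then for large $l$ prime to $p$ Serre vanishing gives
\begin{equation*}
0\neq H^{j}(X\times\hat{B},E\otimes{\mathcal P}\otimes q^{*}\Theta^{l})=H^{j}(X,E\otimes b^{*}W),
\end{equation*}
where $W$ is the Fourier-Mukai transform of $\Theta^{l}$.
The isogeny $\hat{B}\to B$ defined by $\Theta^{l}$ is \'etale of degree prime to $p$, and it pulls $W$ back to a sum of copies of $\Theta^{-l}$ \cite[Proposition 3.11]{Mu}.
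This contradicts Theorem \ref{tDI} (2) on the components of $X\times_{B}\hat{B}$. Hence $h^{1}$ vanishes at the general point of $T+A$.

\emph{Step 3: a dense set of points satisfies {\rm (\ref{eD})}.}
Let $A_{0}$ be as in Theorem \ref{tPR}. Then $A=A_{0}+A_{1}$ with $A_{1}$ supersingular, and $Z=A_{0}+Z_{1}$ with $Z_{1}$ irreducible and contained in a translate of $A_{1}$. By Step 2, $\dim Z_{1}>0$.

The group $A_{1}(k)$ has no $p$-torsion. So the $p$-primary part of a point of $Z$ is constant modulo $A_{0}$, and this constant is zero because $p^{n}Z=Z$.
Hence the points of order prime to $p$ are dense in $Z$.
By (\ref{e1}) and periodicity, $h^{1}$ has the same generic value $r>0$ on all $p^{j}Z$.

Let $L\neq\cO_{X}$ be a point of order prime to $p$ with $h^{1}(L)=r$ which lies in an $A_{0}$-translate of the smooth locus of $Z_{1}$. Such points are dense in $Z$.
Choose a formal arc in $Z\cap(L+A_{1})$ through $L$ with tangent vector $v\neq0$, and let $\cL_{0}$ be the corresponding deformation of $L$ over $k[[\epsilon]]$.
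Let $\cL_{j+1}$ be the pullback of $\cL_{j}$ by the endomorphism which is $F$ on $X$ and fixes $\epsilon$.
The substitution $\epsilon\mapsto\epsilon^{p}$ turns $\cL_{j+1}$ into $\cL_{j}^{p}$. So $\cL_{j}$ is an arc in $p^{j}Z$, with tangent vector $F^{j}v$.

At the closed point of this arc we have $h^{1}(L^{p^{j}})=r$, which is the minimum of $h^{1}$ on $p^{j}Z$. Hence $h^{1}$ is constant along the arc, and every class in $H^{1}_{\Hdg}(L^{p^{j}})$ extends to $\cL_{j}$.
Since $A_{1}$ has $p$-rank zero, $F$ is nilpotent on its Lie algebra. So $F^{j}v\neq0=F^{j+1}v$ for some $j<\dim A_{1}$, and Lemma \ref{lform} applies to $\cL_{j}$.
We conclude that, for some fixed $j$, a dense set of points $N\in p^{j+1}Z$ of order prime to $p$ admits divisors $D=D_{N}$ as in (\ref{eD}).

\emph{Step 4: contradiction.}
The degrees of the $D_{N}$ are bounded, since $\cO_{X}(D_{N})\subset\Omega^{1}_{X}$. Passing to a smaller dense set, we may assume that they are all numerically equivalent.

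If they are all equal to one divisor $D$, then $N|_{D}$ does not depend on $N$. So $a$ contracts $D$, and the Hodge index theorem contradicts $D^{2}=0$.

Otherwise let $D\neq D'$ be two of them. Then $lD\sim lD'$ for some $l>0$, because $\Pic^{\tau}(X)(k)$ is a torsion group.
Removing the common part, we get linearly equivalent effective divisors $M,M'\neq0$ without common components. As $D$ is nef and $D^{2}=0$, we have $M\cdot D=0$.
By the Hodge index theorem, $M^{2}=0$ and $D$ is numerically proportional to $M$.
So $M$ and $M'$ define a pencil $f:X\to C$, and by Zariski's lemma each $D_{N}$ is a sum of divisors $P_{x}$.

Let $m$ be the least common multiple of the $m_{x}$. By (\ref{eD}), $N^{m}$ is trivial on some $P_{x}$. Its order is prime to $p$, so it is trivial on $X_{K}$ by proper base change.
Hence $N^{m^{2}}\in f^{*}\Pic^{0}(C)$. By density $A\subset f^{*}\Pic^{0}(C)$, and $a$ contracts the fibers of $f$. This is again a contradiction.
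\end{proof}

\section{Pencils on liftable surfaces}\label{s4}
In this section, $X$ is a liftable surface and $f:X\to C$ is a pencil of genus $g\geq2$. We compare $\varphi$ with $f$ and then remove the wild fibers.

\subsection{The direct images}
For a line bundle $T$ on $X$ we put
\begin{equation*}
\cA(T):=R^{1}f_{*}T,\qquad \cB(T):=f_{*}(\Omega^{1}_{X}\otimes T),\qquad \cG(T):=R^{1}f_{*}(T\otimes F_{*}\Omega^{\bullet}_{X}).
\end{equation*}
Then $\varphi$ gives an isomorphism $\cA(T)\oplus\cB(T)\cong\cG(T)$, under which the second projection is the Cartier operator.
Let $\cZ(T)\subset F_{*}\cB(T^{p})$ be the sheaf of forms which are closed for the canonical connection $\nabla$ on $T^{p}$. The Hodge filtration gives an exact sequence of $\cO_{C}$-modules
\begin{equation}\label{eH}
0\longrightarrow \cZ(T)/\nabla(F_{*}f_{*}T^{p})\longrightarrow\cG(T)\longrightarrow F_{*}\cA(T^{p}).
\end{equation}
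Let $\cB_{0}(T)$ be the saturation of $\Omega^{1}_{C}\otimes f_{*}T$ in $\cB(T)$. The vector bundles in Theorem \ref{tC} are
\begin{equation*}
\bar{\cA}(T):=\cA(T)/(\text{torsion}),\qquad \bar{\cB}(T):=\cB(T)/\cB_{0}(T).
\end{equation*}

We omit $T$ when $T=\cO_{X}$. For $x\in C$ with local parameter $t$, let $e_{x}$ be the least integer such that $t^{e_{x}}$ kills the torsion of $\cA_{x}$. We define $w_{x}\geq0$ by $\cB_{0}=\Omega^{1}_{C}(\sum w_{x}x)$.

Fix an affine covering of $X\times_{C}\mathrm{Spec}\,\cO_{C,x}$. A \v{C}ech cocycle which represents a torsion element of $\cA_{x}$ has the form $h_{i}-h_{j}$ with $h_{i}\in t^{-e_{x}}\cO_{X}$.
If $w_{x}\geq1$, then $dt/t$ is regular on $X$, and so
\begin{equation}\label{edh}
dh_{i}\in t^{-e_{x}}\Omega^{1}_{X}.
\end{equation}

We call a finite separable extension $K_{1}/K$ \emph{good} if the normalization of $X$ in $K_{1}\cdot k(X)$ is \'etale over $X$.

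\begin{lemm}\label{lwild}
Let $x$ be a point with $e:=e_{x}\geq1$, and put $w:=w_{x}$.

{\rm (1)} If $F$ is not injective on the torsion of $\cA_{x}$, then $w\geq2$.

{\rm (2)} If it is injective, then there is a good extension which is ramified at $x$, and $w\geq1$.

{\rm (3)} We have $e\leq\lceil (e+w-1)/p\rceil$. In particular $e\leq w$.
\end{lemm}
\begin{proof}
Every element of $K$ is, modulo $K^{p}$, either regular at $x$ or has a pole of order prime to $p$ there.

(1) Let $h_{i}-h_{j}$ represent a nonzero torsion class killed by $F$. There is $u\in K$ such that all $h_{i}^{p}-u$ are regular.
We may subtract a common element of $K$ from the $h_{i}$, which changes $u$ by a $p$-th power. If $u$ becomes regular, so do the $h_{i}$, and the class is zero.
So we may assume that $u$ has a pole of order prime to $p$. Since $du$ is regular on $X$, we get $w\geq2$.

(2) The torsion of $\cA_{x}$ contains an element $\tau\neq0$ fixed by $F$. We regard it as a global section of $\cA$.
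The surjection $H^{1}(X,\cO_{X})\to H^{0}(C,\cA)$ is surjective on fixed vectors, so $\tau$ comes from an \'etale ${\mathbb Z}/p$-cover of $X$.
Its class vanishes in $H^{1}(X_{K},\cO)$. By the Artin-Schreier sequence, the cover comes from an extension $K_{1}/K$ of degree $p$, which is ramified at $x$ because $\tau\neq0$.
The ramification is wild, so $dt/t$ is regular on the curve with function field $K_{1}$. Hence it is regular on the cover, and therefore on $X$.

(3) By (1) and (2) we have $w\geq1$. Let $h_{i}-h_{j}$ represent a torsion class $\tau$. Since $F\tau$ is torsion, $h_{i}^{p}=h'_{i}+u$ with $h'_{i}\in t^{-e}\cO_{X}$ and $u\in K$.
By (\ref{edh}), $du$ has a pole of order at most $e+w$ at $x$. After subtracting an element of $K$ from the $h_{i}$, the pole of $u$ has order at most $e+w-1$.
Then $t^{e+w-1}h_{i}^{p}$ is regular, so $t^{\lceil(e+w-1)/p\rceil}$ kills $\tau$.
If $w<e$, we would get $e\leq\lceil(2e-2)/p\rceil\leq e-1$.
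\end{proof}

Let $\cG_{0}\subset\cG$ be the subsheaf of classes whose restriction to $X_{K}$ is represented by a form in $K\,dt$, and put $\cQ:=\cG/\cG_{0}$. This is a vector bundle.
The Cartier operator maps the generic fiber of $\cG_{0}$ isomorphically onto that of $\cB_{0}$.
So $\varphi$ induces an injection $\bar{\cA}\to\cQ$, and a map $\cB\to\cQ$ whose kernel is $0$ or $\cB_{0}$.

\begin{lemm}\label{lflow}
An element of $\cG_{x}$ whose image in $\cA_{x}$ under {\rm (\ref{eH})} is torsion is represented on $X_{K}$ by a closed form in $t^{-e_{x}}\cB_{x}$.
Consequently, the kernel of the map $\cQ\to F_{*}\bar{\cA}$ induced by {\rm (\ref{eH})} embeds in $F_{*}(\bar{\cB}(\sum e_{x}x))$.
\end{lemm}
\begin{proof}
Such an element is represented by a cocycle $(h_{i}-h_{j},\alpha_{i})$ with $\alpha_{i}$ regular and $\alpha_{i}-\alpha_{j}=d(h_{i}-h_{j})$.
The forms $\alpha_{i}-dh_{i}$ glue to a closed form $s$. It lies in $t^{-e_{x}}\cB_{x}$ by (\ref{edh}), which holds trivially if $e_{x}=0$ and by Lemma \ref{lwild} otherwise.
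The form $s$ is unique modulo $dK$, and it lies in $K\,dt$ exactly when the element lies in $\cG_{0}$.
\end{proof}

\subsection{Compatibility with the splitting}

\begin{pro}\label{pcomp}
We have $\varphi(\cB_{0})\subset\cG_{0}$. Hence $\varphi$ induces an isomorphism $\bar{\cA}\oplus\bar{\cB}\cong\cQ$.
\end{pro}
\begin{proof}
Suppose not, so that $\cB$ embeds in $\cQ$. Let $N\subset\cQ$ be a line bundle of maximal degree $\lambda$. Then $\lambda\geq\deg\cB_{0}>0$.
The map $N\to F_{*}\bar{\cA}$ is zero, since otherwise $N^{p}$ would embed in $\bar{\cA}\subset\cQ$.
By Lemma \ref{lflow}, $N^{p}(-\sum e_{x}x)$ embeds in $\bar{\cB}$. Its inverse image $E\subset\cB$ has rank two, and Lemma \ref{lwild} (3) gives
\begin{equation*}
\deg E=p\lambda-\textstyle\sum e_{x}+2g-2+\sum w_{x}\geq p\lambda+2g-2.
\end{equation*}
By Nagata's theorem \cite{N}, $E$ contains a line bundle of degree at least $(\deg E-g)/2\geq p\lambda/2>\lambda$. Since $E\subset\cQ$, this contradicts the choice of $\lambda$.
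\end{proof}

\begin{pro}\label{pinj}
The Frobenius is injective on the torsion of $\cA$.
\end{pro}
\begin{proof}
Let $x$, $e$ and $w$ be as in Lemma \ref{lwild}. By Proposition \ref{pcomp} and Lemma \ref{lflow}, the class $\varphi(t^{-w}dt)$ is represented on $X_{K}$ by a form in $K\,dt$ with a pole of order at most $e+w$ at $x$.
The Cartier operator sends this form to $t^{-w}dt$. Therefore
\begin{equation*}
p(w-1)+1\leq e+w\leq 2w.
\end{equation*}
So either $w=1$, or $p=3$ and $e=w=2$. The second case contradicts Lemma \ref{lwild} (3). Now apply Lemma \ref{lwild} (1).
\end{proof}

\begin{cor}\label{ccover}
There is a good extension $K_{1}/K$ such that the resulting pencil $f_{1}:X_{1}\to C_{1}$ has locally free $R^{1}f_{1*}\cO_{X_{1}}$ and, if $f$ is admissible, no multiple fibers.
\end{cor}
\begin{proof}
If $K_{1}/K$ is good and Galois, with ramification index $r_{x}$ over $x$, then the fibers of $f_{1}$ over $x$ have multiplicity $m_{x}/r_{x}$.
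So we can choose such an extension with $\sum(r_{x}-1)$ maximal. Galois closures of good extensions are good. Hence every extension of $K_{1}$ which is good for $f_{1}$ is unramified.
By Proposition \ref{pinj} and Lemma \ref{lwild} (2), applied to $f_{1}$, the sheaf $R^{1}f_{1*}\cO_{X_{1}}$ has no torsion.

Suppose that a prime $l\neq p$ divides the multiplicity of the fiber over $y\in C_{1}$. Take an \'etale cover of $C_{1}$ of degree $l$, and then a cyclic cover of degree $l$ branched exactly along the inverse image of $y$. This is a ramified good extension, which is impossible.
So the multiplicities of $f_{1}$ are powers of $p$.

Let $f$ be admissible, and let $mP$ be a fiber of $f_{1}$ over $x$. Then $P$ is a connected component of the inverse image of $P_{x}$. The order of $\cO(P)|_{P}$ divides both $m$ and $\nu_{x}$, so it is $1$.
If $m>1$, the ideal $\cO(-(m-1)P)|_{P}\cong\cO_{P}$ of $\cO_{mP}$ gives $\dim H^{0}(\cO_{mP})\geq2$. This is impossible because $R^{1}f_{1*}\cO_{X_{1}}$ has no torsion.
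\end{proof}

\section{Semipositivity}\label{s5}
In this section we keep the notation of Section \ref{s4} and prove Theorem \ref{tC}.
We treat in turn the trivial bundle, bundles of order $p$, and bundles of order $p^{r}$.
The device of amplifying a positive subsheaf by Frobenius goes back to Raynaud's proof of Theorem \ref{tDI} (2), and it is also used in \cite{OV} and \cite{L2}.

\begin{pro}\label{ptriv}
If $\cA$ is locally free, then $\cA$ and $\bar{\cB}$ are non-positive.
\end{pro}
\begin{proof}
All $e_{x}$ vanish. By Lemma \ref{lflow}, a nonzero map $U\to\cQ$ gives a nonzero map from $F^{*}U$ to $\cA$ or to $\bar{\cB}$, and hence to $\cQ$ by Proposition \ref{pcomp}.
If $U$ is ample, iteration contradicts Lemma \ref{lcurve} (1).
\end{proof}

For bundles of order $p$ we need the same property for a quotient of $\bar{\cB}$. This does not follow formally from Proposition \ref{ptriv}.

Suppose that $f$ has no multiple fibers. By Zariski's lemma the fibers are numerically connected, so their global functions are constant and $\cA$ is locally free.
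Each fiber has a component of multiplicity prime to $p$, along which $dt/t$ has a pole. So $\cB_{0}=\Omega^{1}_{C}$.

\begin{pro}\label{pquot}
Suppose that $f$ has no multiple fibers, and let $\omega\in H^{0}(X,\Omega^{1}_{X})$ be a form which does not come from $C$. Then $\bar{\cB}/\cO_{C}\omega$ is a non-positive vector bundle.
\end{pro}
\begin{proof}
Choose complements $H^{01}$ of $H^{1}(C,\cO_{C})$ in $H^{1}(X,\cO_{X})$ and $H^{10}$ of $H^{0}(C,\Omega^{1}_{C})$ in $H^{0}(X,\Omega^{1}_{X})$, with $\omega\in H^{10}$.
By degeneration, the forms in $H^{10}$ are closed and a basis of $H^{01}$ lifts to \v{C}ech-de Rham cocycles. Multiplication by these cocycles defines a map of filtered complexes
\begin{equation}\label{econe}
\Omega^{\bullet}_{C}\otimes_{k}\left(k\oplus H^{01}[-1]\oplus H^{10}[-1]\right)\longrightarrow Rf_{*}\Omega^{\bullet}_{X},
\end{equation}
where $H^{10}$ has filtration degree one. It is linear over $p$-th powers of functions on $C$. Let $\cK$ be its cone.

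The spaces $H^{01}$ and $H^{10}$ inject into the spaces of sections of $\cA$ and $\bar{\cB}$. By Proposition \ref{ptriv}, $\cO_{C}\otimes H^{01}\to\cA$ and $\cO_{C}\otimes H^{10}\to\bar{\cB}$ are inclusions of subbundles.
Hence $\gr\,\cK$ has no cohomology sheaves in degrees $\leq0$, and $V:={\mathcal H}^{1}(\gr\,\cK)$ fits into an exact sequence
\begin{equation*}
0\to \cA/(\cO_{C}\otimes H^{01})\oplus\bar{\cB}/(\cO_{C}\otimes H^{10})\to V\to\Omega^{1}_{C}\otimes(H^{01}\oplus H^{10}).
\end{equation*}
So $V$ is a vector bundle. We claim that for every vector bundle $W$ on $C$
\begin{equation}\label{eineq}
\dim H^{0}(V\otimes W)=\dim H^{1}(\gr\,\cK\otimes W)=\dim H^{1}(F_{*}\cK\otimes W)\leq\dim H^{0}(V\otimes F^{*}W).
\end{equation}
The first equality is clear, and the inequality comes from the filtration of $\cK$.

To prove the second equality, note that $\cG_{0}={\mathcal H}^{1}(F_{*}\Omega^{\bullet}_{C})$, because the Cartier operator identifies both with $\Omega^{1}_{C}$. So we have a distinguished triangle
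\begin{equation*}
F_{*}\Omega^{\bullet}_{C}\longrightarrow\tau_{\leq1}Rf_{*}F_{*}\Omega^{\bullet}_{X}\longrightarrow\cQ[-1].
\end{equation*}
By Proposition \ref{pcomp}, the restriction of $Rf_{*}\varphi$ to $\cO_{C}\oplus\Omega^{1}_{C}[-1]$ factors through an isomorphism with $F_{*}\Omega^{\bullet}_{C}$.
Thus $\varphi$ carries the pullback of $H^{n}_{\Hdg}(C,W)$ onto the pullback of $H^{n}_{\dR}(C,F^{*}W)$.

Now twist (\ref{econe}) by $W$, in its graded and in its de Rham version, and take cohomology in degree $n$. The two sources have the same dimension, and so have the two targets. In both versions the image is
\begin{equation*}
f^{*}H^{n}(C)+f^{*}H^{n-1}(C)\cup H^{1}(X),
\end{equation*}
where the cohomology of $C$ is twisted and that of $X$ is not.
Since $\varphi$ is compatible with products, it carries one image onto the other. So the two maps have the same rank, and (\ref{eineq}) follows.

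Apply (\ref{eineq}) repeatedly to the dual of an ample bundle. By Lemma \ref{lcurve} (1), $V$ is non-positive.
Finally, $\bar{\cB}/\cO_{C}\omega$ is an extension of a subsheaf of $V$ by a trivial bundle.
\end{proof}

\begin{pro}\label{ppower}
Suppose that $f$ has no multiple fibers. Let $T$ be a line bundle which has order $p^{r}$, $r\geq1$, both on $X$ and on $X_{K}$. Then $\cA(T)$ and $\cB(T)$ are non-positive vector bundles.
\end{pro}
\begin{proof}
First let $r=1$. The canonical connection on $T^{p}\cong\cO_{X}$ is $\nabla=d+\omega$, where $\omega$ is fixed by the Cartier operator.
If $\omega$ came from $C$, it would be $d\log u$ with $u\in K$, and $T$ would be trivial on $X_{K}$ by Cartier descent. So $\omega$ does not come from $C$.

We claim that $\omega\wedge dt\neq0$. Otherwise $\omega$ and the forms from $C$ are sections of one line bundle in $\Omega^{1}_{X}$.
Their ratios generate a field of transcendence degree two, because $g\geq2$ and $K$ is algebraically closed in $k(X)$.
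The moving part of the linear system which they span is then nef and big. This contradicts Theorem \ref{tDI} (2).

Consider the natural map
\begin{equation*}
\cZ(T)/\nabla(F_{*}\cO_{C})\longrightarrow F_{*}(\bar{\cB}/\cO_{C}\omega).
\end{equation*}
If a local section $s$ of $\cZ(T)$ maps to zero, then $s=\nabla u+u'dt$ with $u,u'\in\cO_{C}$. Then $0=\nabla s=u'\,\omega\wedge dt$, so $u'=0$. Hence the map is injective.
By (\ref{eH}) and Propositions \ref{ptriv} and \ref{pquot}, $\cG(T)\cong\cA(T)\oplus\cB(T)$ is torsion free and non-positive.

Now let $r\geq2$. Then $f_{*}T^{p}=0$, and (\ref{eH}) exhibits $\cG(T)$ as an extension of a subsheaf of $F_{*}\cA(T^{p})$ by a subsheaf of $F_{*}\cB(T^{p})$. We conclude by induction on $r$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{tC}]
Let $X_{1}\to X$ be a connected finite \'etale cover, let $f_{1}:X_{1}\to C_{1}$ and $\pi:C_{1}\to C$ be given by the Stein factorization, and let $T_{1}$ be the pullback of $T$.
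If $f$ is admissible, then so is $f_{1}$.
Suppose that the generic fiber of $f_{1}$ has degree prime to $p$ over $X_{K}\otimes_{K}k(C_{1})$. Then the natural maps
\begin{equation*}
\pi^{*}\bar{\cA}(T)\to\bar{\cA}(T_{1}),\qquad \pi^{*}\bar{\cB}(T)\to\bar{\cB}(T_{1})
\end{equation*}
are injective. For the first, use the trace on the generic fiber. For the second, note that a rational section of $T$ on the generic fiber is regular if its pullback is.
So we may replace $X$ by $X_{1}$.

We do this first with the cyclic cover which trivializes the prime-to-$p$ part of $T$, and then with the cover of Corollary \ref{ccover}.
If $T$ had order prime to $p$, it is now trivial, and Proposition \ref{ptriv} applies.

In the remaining case $f$ has no multiple fibers and the order of $T$ is a power of $p$. Let $p^{r}$ be its order on $X_{K}$.
By Zariski's lemma, $T^{p^{r}}\in f^{*}\Pic^{0}(C)$. This group is divisible, and twisting $T$ by one of its elements does not affect the assertion. So we may assume that $T^{p^{r}}\cong\cO_{X}$.
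Now apply Proposition \ref{ptriv} if $r=0$, and Proposition \ref{ppower} if $r\geq1$.
\end{proof}

\section{Linearity of the jump loci}\label{s6}
In this section $X$ is a liftable surface, and we prove Theorem \ref{tB}. Put $h^{i,j}(L):=\dim H^{j}(X,\Omega^{i}_{X}\otimes L)$.
By Serre duality and Riemann-Roch, all numbers $h^{i,j}(L)$ with $\cO_{X}\neq L\in\Pic^{\tau}(X)$ are determined by the four numbers $h^{0,1}(L^{\pm1})$ and $h^{1,0}(L^{\pm1})$.

\begin{lemm}\label{lconst}
Let $f$ and $T$ be as in Theorem \ref{tC}. Then each $h^{i,j}$ is constant on $T+f^{*}\Pic^{0}(C)$ outside a finite set.
\end{lemm}
\begin{proof}
The hypothesis also holds for $T^{-1}$, so it suffices to treat $h^{0,1}$ and $h^{1,0}$.
By Theorem \ref{tC} and Lemma \ref{lcurve} (2), the bundles $\bar{\cA}(T)\otimes L$ and $\bar{\cB}(T)\otimes L$ have no sections for almost all $L\in\Pic^{0}(C)$. For such $L$,
\begin{align*}
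h^{0,1}(T\otimes f^{*}L)&=\dim H^{1}(C,f_{*}T\otimes L)+\mathrm{length}\,\cA(T)_{\mathrm{tors}},\\
h^{1,0}(T\otimes f^{*}L)&=\dim H^{0}(C,\cB_{0}(T)\otimes L).
\end{align*}
If $T$ is nontrivial on $X_{K}$, then $f_{*}T=\cB_{0}(T)=0$ and we are done.

Otherwise $T\cong f^{*}N(\sum j_{x}P_{x})$ with $0\leq j_{x}<m_{x}$, and $f_{*}T=N$ has degree $-\sum j_{x}/m_{x}\leq0$.
The form $dt/t$ has at most simple poles on $X$. So $\cB_{0}(T)$ contains $\Omega^{1}_{C}\otimes N(\sum_{j_{x}>0}x)$ and has degree at least $2g-2$.
By Riemann-Roch on $C$, each of the two right hand sides is independent of $L$, with at most one exception.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{tB}]
Let $Z$ be an irreducible component of $S^{i,j}_{m}(X)$. All points are torsion, so we may assume that $\dim Z>0$. Let $\Sigma$ be the locus where $h^{1}\neq0$.

If $Z$ is not contained in $\Sigma\cup(-\Sigma)$, then the four numbers above vanish at the general point of $Z$, and hence at the general point of the component of $\Pic^{\tau}(X)$ containing $Z$.
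So $h^{i,j}$ has the same generic value on both, and $Z$ is this whole component.

Otherwise Theorem \ref{tA} gives a pencil $f:X\to C$ with $Z\subset T+f^{*}\Pic^{0}(C)$ for any $T\in Z$. If $C$ has genus one, this inclusion is an equality.
If $C$ has genus at least two, then $f$ is admissible in case (1), and we can choose $T$ of order prime to $p$ in case (2).
Since $Z$ is infinite, Lemma \ref{lconst} and semicontinuity show that $T+f^{*}\Pic^{0}(C)\subset S^{i,j}_{m}(X)$. Hence $Z=T+f^{*}\Pic^{0}(C)$.
\end{proof}

\end{document}
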